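\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title[Non-Uniqueness of Knudsen Layers]{Non-Uniqueness of Knudsen Layers and of the Hydrodynamic Limit for the Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q20; Secondary 76P05, 82C40}
\keywords{Milne problem, grazing set, in-flow boundary, hydrodynamic limit}

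\begin{abstract}
Hydrodynamic limits with in-flow boundary condition rest on the principle that the data determine, through the Milne problem, one boundary layer and one fluid state behind it. This is a theorem for neutron transport and for the linearized Boltzmann equation. We prove that it is false for the nonlinear Boltzmann equation with kernel $|v-v_*|^\gamma$, for every $0<\gamma<1$. Given $N$, we construct smooth data, arbitrarily close to a Maxwellian in the flux norm, for which the Milne problem has $N$ solutions with different pressures at infinity. In a slab, one such datum, independent of the Knudsen number, produces $N$ different hydrodynamic limits. The cause is a feedback loop among beams near the grazing set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}

A rarefied gas lies between two parallel walls, which inject particles with the same distribution $g$. Its steady density solves
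\begin{equation}\label{slab}
\begin{cases}
v_1\p_zF^\e=\e^{-1}Q(F^\e,F^\e)&\text{for }(z,v)\in(-1,1)\times\R^3,\\
F^\e(-1,v)=F^\e(1,\mathcal Rv)=g(v)&\text{for }v_1>0,
\end{cases}
\end{equation}
where $\mathcal Rv=(-v_1,v_2,v_3)$ and $\e$ is the Knudsen number. The molecules are variable hard spheres with exponent $0<\gamma<1$. That is, $Q(F,F)=Q^+(F,F)-\nu[F]F$ with
\begin{equation}
Q^+(F,G)(v)=\int_{\R^3}\int_{\mathbb S^2}|v-v_*|^\gamma F(v')G(v_*')\,d\sigma\,dv_*,\qquad \nu[F]=|\cdot|^\gamma*F.
\end{equation}
Here $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$, and $d\sigma$ is the uniform probability measure. A \emph{solution} is always nonnegative, bounded by a Gaussian in $v$, and Lipschitz in space for almost every $v$. Our question is whether $g$ determines the limit of $F^\e$ as $\e\to0$.

\subsection{Boundary Layer and Milne Problem}

Put $x=(1+z)/\e$ and $\ell=1/\e$. By reflection, every solution of
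\begin{equation}\label{layer}
v_1\p_xF=Q(F,F)\ \text{ for }0<x<\ell,\qquad F(0,v)=g(v)\ \text{ for }v_1>0,\qquad F(\ell,v)=F(\ell,\mathcal Rv)
\end{equation}
gives a solution of \eqref{slab}. For $q=(\rho,u_2,u_3,T)$ and $u=(0,u_2,u_3)$, denote the Maxwellian and its pressure by
\[
M_q=\rho(2\pi T)^{-3/2}e^{-|v-u|^2/(2T)},\qquad p(q)=\rho T.
\]
The limit $\ell\to\infty$ is the nonlinear Milne problem with zero mass flux: find $F$ and $q$ such that
\begin{equation}\label{milne}
v_1\p_xF=Q(F,F)\ \text{ for }x>0,\qquad F(0,v)=g(v)\ \text{ for }v_1>0,\qquad \lim_{x\to\infty}F=M_q.
\end{equation}
Fluid boundary conditions are read off from the correspondence $g\mapsto q$; see \cite{BGS,Sone}.

\subsection{Literature}

For neutron transport, the Milne problem has exactly one bounded solution, and its end state is the Dirichlet datum of the diffusive limit \cite{BLP}. Wu and Guo \cite{WG} found that the grazing set spoils the classical $L^\infty$ expansion in curved domains. Guo and Wu \cite{GW}, whose paper is our starting point, showed that it does not affect the limit. They cut the layer off near the grazing set, at a cost that is small in the flux norm, and obtained $L^2$ convergence at rate $\e^{1/2}$ in every bounded $C^3$ domain. Ouyang and Wu treated polygons \cite{OW2}. They also carried the method to the hard-sphere Boltzmann equation, for data within $O(\e)$ of a Maxwellian in weighted supremum norms \cite{OW1}.

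The linearized Boltzmann equation has a unique layer once the mass flux is fixed \cite{BCN,GP}; see also \cite{CGS}. The nonlinear half-space theory \cite{UYY,CLY,LY,BG} gives existence and local uniqueness near a Maxwellian. It now covers cutoff kernels with $-3<\gamma\le1$ and all Mach numbers \cite{JLWY}. For large data, Arkeryd and Nouri \cite{AN95,AN00} obtained existence results with truncated kernels by compactness, which gives no information on uniqueness.

Multiple steady Boltzmann solutions can be inherited from a bifurcation of the fluid equations, as in Taylor--Couette and Rayleigh--B\'enard flows \cite{AN06,AEMN}. Non-uniqueness of renormalized solutions of the Cauchy problem has recently been announced \cite{OAI}. We know of no earlier example in which the Knudsen layer, or the fluid boundary condition it produces, fails to be unique.

\subsection{Notation and Convention}

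We write $\br v=(1+|v|^2)^{1/2}$ and $r=|v-v_*|$, and $\br{\cdot,\cdot}$ is the inner product of $L^2_v$. The grazing plane is $\Pi=\{v_1=0\}$. The parameters of the construction are fixed in the order
\[
b,\ \Lambda,\ \lambda;\qquad A\ \text{large};\qquad a\ \text{small};\qquad \beta\ \text{small}.
\]
In Sections 2--4, $C$ and the constants in $\ls$ are independent of $a,\beta,\ell$. A constant $C_a$ may depend on $a$, and $C_\beta$ on $a$ and $\beta$. We write $o_\beta(1)$ for a quantity tending to $0$ as $\beta\to0$ with $a$ fixed. We write $o(1)$ for one with $\lim_{a\to0}\limsup_{\beta\to0}|o(1)|=0$. Both are uniform in $\ell$ and in the functions under consideration.

\subsection{Main Results}

\begin{theorem}\label{main}
Let $0<\gamma<1$, $N\ge2$ and $q_0$ be given. There exist $c,C,\delta_0>0$ such that for every $0<\delta<\delta_0$ there is a datum $g$ with
\begin{equation}\label{small}
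0\le g-M_{q_0}\in C_c^\infty\big(\{v_1>0,\ |v|<C\}\big),\qquad \int_{v_1>0}v_1(g-M_{q_0})\,dv\le C\delta,
\end{equation}
which has the following properties.

\emph{(i)} The Milne problem \eqref{milne} has solutions $(F_k,q_k)$, $1\le k\le N$, such that $|F_k-M_{q_k}|\le C_\delta\br x^{-3}M_{q_k}^{1/2}$ and
\begin{equation}\label{gap}
|p(q_k)-p(q_0)|\le C\delta,\qquad |p(q_k)-p(q_l)|\ge c\delta\quad\text{for }k\ne l.
\end{equation}

\emph{(ii)} For every $0<\e\le\delta^{1/3}$ there are solutions $F^\e_k$ of \eqref{slab} and constant states $q_k^\e$ satisfying \eqref{gap}, $1\le k\le N$, such that
\begin{equation}\label{rate}
\big\|F_k^\e-M_{q_k^\e}\big\|_{L^2_{z,v}}\le C_\delta\,\e^{1/2},\qquad \Big|\int v_1^2F_k^\e\,dv-p(q_k^\e)\Big|\le C\delta^{3/4}\e^3.
\end{equation}
\end{theorem}

\begin{remark}
Fix $\delta$. Every sequence $\e\to0$ then has a subsequence along which the $F_k^\e$ converge to $N$ different Maxwellians, although $g$ does not depend on $\e$.

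One may also take $\delta=\e$, which is the diffusive scaling. The data are then within $O(\e)$ of equilibrium in the flux norm, and the pressure fluctuation $\e^{-1}(\int v_1^2F_k^\e\,dv-p(q_0))$ has $N$ different subsequential limits. Thus the grazing set, which is harmless to the limit in \cite{GW}, can change the limit of the nonlinear equation.
\end{remark}

\begin{remark}
The perturbation $g-M_{q_0}$ is bounded by a power of $1/\delta$, so the relative entropy flux of $g$ is $O(\delta|\log\delta|)$. It is large in $L^\infty$, in agreement with the local uniqueness results above.

The scaling $F\mapsto\beta^{-3-\gamma}F(x/\beta,v/\beta)$ preserves the equation and the collision frequency, and multiplies the flux by $\beta^{1-\gamma}$. Hard spheres ($\gamma=1$) are critical for this scaling and are not covered. We make no claim about dynamical stability.
\end{remark}

\subsection{Methodology}

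We add to $M_{q_0}$ beams whose velocities lie near three points of $\Pi$.

The first group is a \emph{cold gas} with velocity spread $\beta$ and flux of order $\delta=\beta^{1-\gamma}$. The surrounding gas acts on it as an absorber. It consists of a dense target beam and weak tracer beams of two kinds. A fast tracer knocks more than one particle back toward the wall on average, as in sputtering \cite{Sig}. A slow tracer returns fewer than one.

The second group is a \emph{screen}, a very thin sheet at the wall which is consumed by cold particles, one for one. Since its supply is fixed, each returning particle that it stops lets one more cold particle in. We write its thickness as $\Lambda-at$, and the transmitted fluxes of fast and slow tracers as $aJ_+(t)$ and $aJ_-(t)$. Its mass balance takes the form $\Delta=0$, where
\[
\kappa J_+(t)-J_-(t)-t/b-o(1)\le\Delta\le\kappa^{-1}J_+(t)-\kappa J_-(t)+o(1).
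\]
The $J_\pm$ are sums of exponentials, and we make them dominate in turn. A fixed point argument then gives one solution in each interval $2k-1\le t\le2k$.

The third group is a \emph{probe}, which makes the far field sensitive to the amount of cold gas. A Green identity expresses the far-field pressure through spherical means of an adjoint solution. The injectivity of spherical means with centers on a plane \cite{CH} then shows that the pressures differ.

The norms $L^1_vL^\infty_x$ are in the tradition of Maslova \cite{Mas}. The splitting of the remainder follows Caflisch \cite{Caf}, and the moment argument for the linearized layer follows \cite{BCN}.

\section{Linear Analysis}

\subsection{Collision and Transport Estimates}

The operator $Q^+$ is symmetric, and
\begin{equation}\label{weak}
\int Q^+(F,G)\phi\,dv=\iint F(v)G(v_*)\,r^\gamma\int\phi(v')\,d\sigma\,dv\,dv_*.
\end{equation}
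Here $v'$ is uniformly distributed on the sphere with diameter $[v,v_*]$. Consequently
\begin{equation}\label{unif}
v_1'\text{ is uniformly distributed on the interval of length }r\text{ centered at }\tfrac12(v_1+v_{*1}).
\end{equation}
The next lemma gives simple forms of Young's inequality \cite{ACG} and of the smoothing property \cite{Lions,BD} of $Q^+$.

\begin{lemma}\label{coll}
Let $\omega=e^{\lambda|v-\bar v|^2}$ with $\lambda>0$ and $\bar v\in\R^3$. Then
\begin{align}
\|\omega Q^+(F,G)\|_{L^1}&\le C_\gamma\lambda^{-\gamma/2}\|\omega F\|_{L^1}\|\omega G\|_{L^1},\label{L1}\\
\|\omega Q^+(F,G)\|_{L^\infty}&\le C_\gamma\lambda^{-\gamma/2}\|\omega F\|_{L^2}\|\omega G\|_{L^2}.\label{Linf}
\end{align}
If $|F|,|G|\le\omega^{-1}$, then $\|\nabla_vQ^+(F,G)\|_{L^2}\le C_{\gamma,\lambda}$.
\end{lemma}

\begin{proof}
We use $\omega(v')\omega(v_*')=\omega(v)\omega(v_*)$. A sphere meets a ball of radius $s$ in area at most $4\pi s^2$. Hence $\int\omega^{-1}(v_*')\,d\sigma\le\min\{1,4/(\lambda r^2)\}$, and \eqref{L1} follows from \eqref{weak}.

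The sphere is the zero set of $(v'-v)\cdot(v'-v_*)$. The co-area formula therefore gives Carleman's identity
\[
\iint\phi(v_*,v')\,d\sigma\,dv_*=\int_{\R^3}\frac{1}{\pi|v-v'|}\int_{(v_*-v')\perp(v-v')}\frac{\phi(v_*,v')}{r}\,d\mathcal H^2(v_*)\,dv'.
\]
Apply the Cauchy--Schwarz inequality with the weight $|v-v'|/|v_*-v'|$, which is inverted by $\sigma\mapsto-\sigma$. Since $r\ge|v_*-v'|$, the resulting integral over the plane is at most
\[
\int|v_*-v'|^{\gamma-2}\omega^{-1}(v_*)\,d\mathcal H^2(v_*)\le C_\gamma\lambda^{-\gamma/2}.
\]
This proves \eqref{Linf}.

Finally, $Q^+(F,G)=\int|u|^\gamma\big[F(\cdot+\frac u2)G(\cdot-\frac u2)\big]*\sigma_{|u|/2}\,du$, where $\sigma_s$ is the uniform probability measure on the sphere of radius $s$. Its Fourier transform is bounded by $1/(s|\xi|)$, which gives the last claim.
\end{proof}

For $\nu(x,v)\ge\nu_->0$, let $\T_\nu H$ solve $v_1\p_xf+\nu f=H$ with zero in-flow. We use it on an interval with in-flow at both ends, and on $(0,\ell)$ with specular reflection at $\ell$. In the second case, suprema and integrals in $x$ are taken over both $v$ and $\mathcal Rv$. If a weight $W$ satisfies $|v_1\p_x\log W|\le\nu_-/2$, integration along characteristics gives
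\begin{equation}\label{transp}
\sup_xW|\T_\nu H|\le2\min\Big\{\sup_x\frac{W|H|}{\nu},\ \frac1{|v_1|}\int W|H|\,dx\Big\}.
\end{equation}
We say that $V$ has \emph{size} $(d,\tau)$ if $\int\omega\sup_x|V|\,dv\le d$ and $\iint\omega|V|\,dx\,dv\le\tau$.

\begin{lemma}\label{thin}
Let $V$ have size $(d,\tau)$ and velocity support in a set $\mathcal V$, and let $\gamma\le\theta<1$. Then
\[
\int\omega\sup_x|\T_\nu Q^+(V,G)|\,dv\le C_\theta\, d^{1-\theta}\tau^\theta\sup_{v\in\mathcal V}\int|v-v_*|^{\gamma-\theta}\omega(v_*)\sup_x|G(x,v_*)|\,dv_*.
\]
\end{lemma}

\begin{proof}
Let $s=\tau/d$. Use the first bound in \eqref{transp} where the normal velocity is less than $s$ in absolute value, and the second bound elsewhere. By \eqref{unif},
\[
\int\one_{|v_1'|<s}\,d\sigma\le(2s/r)^\theta,\qquad \int\one_{|v_1'|\ge s}|v_1'|^{-1}\,d\sigma\le C_\theta s^{\theta-1}r^{-\theta}.
\]
Conclude with \eqref{weak} and $\omega(v')\le\omega(v)\omega(v_*)$.
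\end{proof}

Both lemmas accept extra weights with $W(x,v')\ls W_1(x,v)W_2(x,v_*)$, because then $W|Q^+(F,G)|\ls Q^+(W_1|F|,W_2|G|)$.

\subsection{Linearized Layer}

The constants here are uniform for $q$ near any fixed state. Write $M=M_q$, $\nu_q=\nu[M]$ and $L=\nu_q-K$, where
\[
Kf=M^{-1/2}\big(2Q^+(M,\sqrt Mf)-\nu[\sqrt Mf]M\big).
\]
We use the following classical facts \cite{Grad}. The frequency $\nu_q$ is comparable to $\br v^\gamma$. The operator $L$ is self-adjoint, and its null space is spanned by $\{1,v,|v|^2\}\sqrt M$. One has $\br{Lf,f}\gtrsim\|f^\perp\|_{L^2_v}^2$, where $f^\perp$ is the component orthogonal to the null space. Each of the two terms of $K$ has a kernel which is continuous off the diagonal and bounded by $C\kk(v-v_*)$, where $\kk(v)=|v|^{-1}e^{-c|v|^2}$. We allow $c>0$ to decrease finitely many times.

Let $\mathcal N_0$ be the four-dimensional space of null vectors that are even in $v_1$. Let $\varphi_1,\varphi_2,\varphi_3$ span $\{\varphi\in\mathcal N_0:\br{v_1\varphi,v_1\sqrt M}=0\}$. Put $\xi_i=L^{-1}(v_1\varphi_i)$ for $i=1,2,3$, and $\varphi_0=0$, $\xi_0=v_1\sqrt M$. Iterating $\xi_i=\nu_q^{-1}(K\xi_i+v_1\varphi_i)$ shows that $\xi_i$ lies in every polynomially weighted $L^2$ space. For a small fixed $s_0>0$ define
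\[
Z=1+s_0\br v+s_0^2x,\qquad \|f\|_X=\int\sup_xZ^6|f|\,dv.
\]
Note that $|v_1\p_x\log Z|\le s_0$ and $Z(x,v)\le(1+s_0|v-v_*|)Z(x,v_*)$.

\begin{proposition}\label{lin}
Let $2\le\ell<\infty$ and $\Phi=\sup_xZ^6|f_1|$, and suppose $\mathfrak n:=\|\Phi\|_{L^1}+\|\br v^{14}h\|_{L^\infty}<\infty$. There is a unique pair $(f_2,f_\infty)\in L^2\times\mathcal N_0$ such that
\[
v_1\p_xf_2+Lf_2=Kf_1,\qquad f_2(0)=h-f_\infty\ \text{ for }v_1>0,
\]
$f_2$ is specular at $\ell$, and $\br{v_1f_2(\ell),\xi_i}=0$ for $0\le i\le3$. Uniformly in $\ell$,
\begin{equation}\label{linest}
\|f_\infty\|_{L^2_v}\ls\mathfrak n,\qquad \sup_x\br v^3Z^3|f_2|\ls\br v^{-\gamma}\,\kk*\Phi+\mathfrak n\br v^{-8}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Moments.} Normalize $\mathfrak n=1$ and put $H=Kf_1$. Since $\kk\in L^2$, we have $\|Z^6H(x)\|_{L^2_v}\ls1$. Let $f$ solve the equation with in-flow $h$ and specular reflection.

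For $\varphi\in\mathcal N_0$, the moment $\br{v_1f,\varphi}$ vanishes at $\ell$ and has derivative $\br{H,\varphi}$. It is therefore $O(\br x^{-5})$, and so is
\[
\tfrac{d}{dx}\br{v_1f,\xi_i}=\br{H,\xi_i}-\br{v_1f,\varphi_i}.
\]
By the positivity of $L^{-1}$, the functionals $\br{v_1\,\cdot\,,\xi_i}$ are independent on $\mathcal N_0$. So exactly one $f_\infty\in\mathcal N_0$ makes $f_2=f-f_\infty$ satisfy the conditions at $\ell$. The eight moments $\br{v_1f_2,\varphi}$ and $\br{v_1f_2,\xi_i}$ are then $O(\br x^{-4})$. They separate the null space of $L$, so
\[
\|f_2(x)\|_{L^2_v}\ls\|f^\perp(x)\|_{L^2_v}+\br x^{-4},\qquad \|f_\infty\|_{L^2_v}\ls1+\||v_1|^{1/2}f(0)\|_{L^2_v}.
\]
The energy identity gives
\[
\||v_1|^{1/2}f(0)\|_{L^2_v}^2+\|f^\perp\|_{L^2}^2\ls1+\iint|Hf|\ls1+\|f_\infty\|_{L^2_v}+\|f^\perp\|_{L^2}.
\]
Hence $\|f_\infty\|_{L^2_v}\ls1$.

For a general $H\in L^2$, the same argument gives $\|f\|_{L^2}\le C_\ell(\|H\|_{L^2}+\|\br v^{14}h\|_{L^\infty})$, which proves uniqueness. For existence, add a term $sf$ with $s>0$. The new problem is solvable because $v_1\p_x+L$ is maximal accretive. Treat $sf$ as a source in the last bound and let $s\to0$.

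\emph{Step 2: Decay.} With $\T=\T_{\nu_q}$ we have, for every integer $I$,
\begin{equation}\label{duh}
f_2=\sum_{i<I}(\T K)^if^0+(\T K)^If_2,
\end{equation}
where $f^0$ is $\T H$ plus the damped transport of $h-f_\infty$. By \eqref{transp}, $Z^6$ times the finite sum is bounded by the right side of \eqref{linest}. Each factor $\T K$ gains $\br v^{-\gamma}$, so $\tilde f=Z^3f_2$ belongs to $L^2$ for fixed $\ell$.

The commutator of $Z^3$ with $v_1\p_x+L$ acts on $\tilde f$ with $L^2_v$ norm $O(s_0)$. The eight moments of $\tilde f$ are $O(\br x^{-1}+s_0\|\tilde f(x)\|_{L^2_v})$. For small $s_0$ we obtain
\[
\|\tilde f\|_{L^2}\ls1+\|\tilde f^\perp\|_{L^2},\qquad \|\tilde f^\perp\|_{L^2}^2\le C(1+\|\tilde f\|_{L^2})+O(s_0)\|\tilde f\|_{L^2}^2,
\]
where the coefficient of $\|\tilde f^\perp\|_{L^2}$ is independent of $s_0$. Thus $\|Z^3f_2\|_{L^2}\ls1$.

\emph{Step 3: Pointwise bound.} We keep the weight $Z^3$ in the last term of \eqref{duh}. For large $I$, the first $I-2$ factors gain $\br v^{-11}$ in $L^2$. Next, $K$ maps $L^2_vL^2_x$ to $L^\infty_vL^2_x$, and $\T$ maps $L^2_x$ to $L^\infty_x$ with norm $\ls|v_1|^{-1/2}$. The last factor $\T K$ removes this singularity, because $\kk*|v_1|^{-1/2}$ is bounded. This proves \eqref{linest}.
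\end{proof}

\subsection{Adjoint Solution}

Take the standard Maxwellian, $f_1=0$ and $h=v_1\sqrt M$. Let $\phi$ be a weak limit of $f_2+f_\infty$ as $\ell\to\infty$, and put $\psi(x,v)=v_1+M^{-1/2}\phi(x,\mathcal Rv)$. For general $q$, set
\[
\psi_q(x,v)=T^{1/2}\psi\big(\rho T^{(\gamma-1)/2}x,\ T^{-1/2}(v-u)\big),\qquad \Psi=\sqrt{M_q}\,\psi_q.
\]
Then $\Psi$ is bounded, and
\begin{equation}\label{adj}
-v_1\p_x\Psi+L\Psi=0,\qquad\Psi(0,v)=0\ \text{ for }v_1<0,\qquad \br{v_1\Psi(0),\varphi}=\br{v_1^2\sqrt{M_q},\varphi}\ \text{ for }\varphi\in\mathcal N_0.
\end{equation}
The last identity holds because $\br{v_1\Psi,\varphi}$ is constant in $x$ and can be evaluated at infinity. The function $K\Psi$ is continuous. By Duhamel's formula, $\psi_q(x,v)$ is therefore continuous in $(q,x,v)$ where $v_1\ne0$.

Let $\Sigma_q(x;u,u')$ be the mean of $\psi_q(x,\cdot)$ over the sphere with diameter $[u,u']$, and let
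\[
\Theta_q(x,u)=\int|u-v_*|^\gamma M_q(v_*)\big(2\Sigma_q(x;u,v_*)-\psi_q(x,v_*)\big)\,dv_*.
\]
By dominated convergence both are continuous (for $u\ne u'$), and $|\Theta_q(x,u)|\ls\br uM_q^{-1/2}(u)$. We write $\Sigma(u,u')$ and $\Theta(u)$ for their values at $q=q_0$, $x=0$.

\begin{lemma}\label{nondeg}
There are distinct points $u_D,u_E\in\Pi$ for which
\[
\Theta_1:=\Theta(u_D)\qquad\text{and}\qquad\Theta_2:=\Theta(u_E)/\nu_{q_0}(u_E)-2\Sigma(u_D,u_E)
\]
are not both zero.
\end{lemma}

\begin{proof}
Otherwise $\Theta=0$ on $\Pi$, and $\psi_{q_0}(0,\cdot)$ has zero mean on every sphere centered on $\Pi$. Then
\[
\int_{v_1>0}\psi_{q_0}(0,v)\,e^{-s|v|^2+2s\,u\cdot v}\,dv=0\qquad\text{for all large }s\text{ and all }u\in\Pi.
\]
The map $v\mapsto(|v|^2,v_2,v_3)$ is injective on $\{v_1>0\}$. Uniqueness for the Laplace transform gives $\psi_{q_0}(0,\cdot)=0$, which contradicts \eqref{adj}.
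\end{proof}

Translating velocities by an element of $\Pi$ preserves the problem, so we assume $u_D=0$. We fix a unit vector $u_S\in\Pi$ different from $u_E$, and constants such that
\[
\nu_{q_0}(v)\ge2\nu_-\br v^\gamma>0,\qquad \nu_0=\nu_{q_0}(0),\qquad\nu_+=\nu_0+2.
\]

\section{Layer Equation}

\subsection{Construction of Boundary Data}

Set
\[
n=2N-1,\qquad\delta=\beta^{1-\gamma},\qquad\eta=\delta^{3/4},\qquad y_\beta=\beta^{\gamma/2},\qquad R=\log\log(1/\beta).
\]
The \emph{cold variables} are $y=x/\beta$, $w=v/\beta$ and $\hat F(y,w)=\beta^{3+\gamma}F(x,v)$. They leave the equation and the value of $\nu[F]$ unchanged. They divide fluxes $\int v_1F\,dv$ and masses $\iint F\,dx\,dv$ by $\delta$, and they multiply densities $\int F\,dv$ by $\beta^\gamma$.

Let $\chi_s\ge0$ be a smooth radial mollifier of mass one, supported in $\{|v|\le s\}$. Put $r_a=a^{2/\gamma}$ and $r_\beta=\beta^{4/\gamma}$. The target and the tracers are
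\[
g_B=b^{-1}\chi_{r_a}(w-be_1),\qquad g_i=Ai\,e^{-Ai^2/2}\,\chi_{r_a}\Big(w-\frac{a}{Ai}e_1-\one_{i\text{ odd}}\,e_2\Big),\quad1\le i\le2n.
\]
Let $g_+$ be the sum of the $g_i$ over odd $i$ (the fast tracers), and $g_-$ the sum over even $i$ (the slow tracers). Put $g_0=g_B+g_++g_-$ and
\[
\hat g_D=e^{\Lambda/w_1}g_0,\qquad j=\int w_1\hat g_D\,dw-1>0.
\]
The screen and the probe, whose fluxes are $j\delta$ and $\delta$, are
\[
g_S=j\beta^{-\gamma}\chi_{r_\beta}(v-u_S-\beta e_1),\qquad g_E=|u_E|^{-\gamma}\chi_{r_\beta}\big(v-u_E-\delta|u_E|^\gamma e_1\big).
\]
Our datum is
\begin{equation}\label{datum}
g=M_{q_0}+g_D+g_S+g_E.
\end{equation}
Once $a$ is fixed, it satisfies \eqref{small}. For $1\le t\le2n$ we have
\begin{equation}\label{J}
\int w_1e^{at/w_1}g_B\,dw=1+a\big(t/b+o(1)\big),\qquad\int w_1e^{at/w_1}g_\pm\,dw=a\big(J_\pm(t)+o(1)\big),
\end{equation}
where $J_+(t)$ and $J_-(t)$ are the sums of $e^{A(it-i^2/2)}$ over odd and even $i\in\{1,\dots,2n\}$ respectively.

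\subsection{Formulation of Layer Equation}

Fix $k\in\{1,\dots,n\}$ and $\ell\ge2$. We look for
\[
F=G+V,\qquad V=D+S+E,\qquad D=U+P,
\]
where $U,P,S,E\ge0$ vanish for $x>1$. On $0<x<1$, the particles that have not collided are
\begin{equation}\label{beams}
U=g_D\mathcal A,\qquad S=\mu g_S\mathcal A,\qquad E=g_E\mathcal A,\qquad\mathcal A=\exp\Big(-\frac1{v_1}\int_0^x\nu[F]\,dx'\Big).
\end{equation}
Here $\mu$ is the number closest to $1$ for which
\begin{equation}\label{clip}
\iint S\,dx\,dv=\beta(\Lambda-at)\qquad\text{with }t\in[2k-1,2k].
\end{equation}
We will prove in Section 4 that $\mu=1$. The cold collision products solve, with zero in-flow at $x=0$ and $x=1$,
\begin{equation}\label{Peq}
v_1\p_xP+\nu[F]P=Q^+(D,D)+2\big[Q^+(D,\one_{|v|\le R\beta}G)\big]_+.
\end{equation}
All other collision products are assigned to $G$:
\begin{equation}\label{Geq}
v_1\p_xG+\nu[F]G=Q^+(G,G)+\mathcal BG+H_V,
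\end{equation}
\[
\mathcal BG=2Q^+(S+E,G)+2Q^+(D,\one_{|v|>R\beta}G),\qquad H_V=Q^+(V,V)-Q^+(D,D)\ge0.
\]
The function $G$ has in-flow $M_{q_0}$ and is specular at $\ell$. At $x=1$ it has the jump $V(1^-,v)$, which vanishes for $v_1<0$ and makes $F$ continuous there. If $G\ge0$, the sum of these equations is \eqref{layer} with datum $g+(\mu-1)g_S$.

Write $G=M+\sqrt Mf$ with $M=M_q$ and $f=f_1+f_2$. Given $(q,f_1)$, define $(f_2,f_\infty)$ by Proposition \ref{lin} with
\[
h=M^{-1/2}\big(M_{q_0}-M_q-(q_0-q)\cdot\nabla_qM_q\big).
\]
Then \eqref{Geq} and its boundary conditions follow from
\begin{align}
v_1\p_xf_1+\nu[F]f_1&=M^{-1/2}\big(Q^+(\sqrt Mf,\sqrt Mf)+\mathcal BG+H_V\big)-\nu[\sqrt Mf]f_2-\nu[V]\big(\sqrt M+f_2\big),\label{f1eq}\\
(q-q_0)\cdot\nabla_qM_q&=\sqrt Mf_\infty.\label{qeq}
\end{align}
Here $f_1$ has zero in-flow, is specular at $\ell$, and has the jump $M^{-1/2}V(1^-,v)$ at $x=1$.

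We regard \eqref{beams}, \eqref{Peq}, \eqref{f1eq} and \eqref{qeq} as a map on tuples $(q,f_1,U,P,S,E)$. The right sides and the coefficients $\nu[F]$ and $\nabla_qM_q$ are computed from the given tuple, and tildes denote the image. Define
\[
\omega=e^{\lambda|w-be_1|^2},\qquad\zeta=1+|w|+\tfrac16\nu_-y,\qquad\|\hat P\|_Y=\int\omega\sup_y\zeta^3|\hat P|\,dw.
\]
The weight $\zeta^3$ is admissible in \eqref{transp}, and $\zeta(y,w')\le\zeta(y,w)(1+|w_*|)$.

Let $\mathcal K$ be the set of tuples satisfying \eqref{clip} and
\begin{gather}
|q-q_0|\le C_0\eta,\qquad\|f_1\|_X\le\eta,\qquad Z^6|f_1|\le\Gamma,\label{K1}\\
c_1g_B\one_{y\le1}\le\hat U\le\hat g_D\one_{y\le y_\beta}+2e^{(2na-\nu_-y)/w_1}g_0,\label{K2}\\
\|\hat P\|_Y\le a^{\gamma/2},\qquad0\le\omega\hat P\le\beta^{3+2\gamma}\Gamma,\label{K3}\\
0\le S\le C_1g_S\,e^{-c_2y-c_2\beta^{-\gamma}\min(y,1)},\qquad0\le E\le g_E\,e^{-\nu_-x/v_1}.\label{K4}
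\end{gather}
We also require that $v_1\p_x$ of each of the five functions be bounded by $\Gamma'$ on $(0,1)$ and on $(1,\ell)$. The constants $C_0,c_1,c_2,C_1$ will not depend on $\beta$. The constants $\Gamma$ and $\Gamma'$ are chosen after $\beta$. None of them depends on $\ell$.

Put $\bar f=\sup_x\br v^3Z^3(|f_1|+|f_2|)$. Since $h=O(C_0^2\eta^2)$ with Gaussian decay, \eqref{linest} gives on $\mathcal K$, for small $\beta$,
\begin{equation}\label{fbar}
\|f_\infty\|_{L^2_v}+\|\bar f\|_{L^1}\ls\eta,\qquad\|\bar f\|_{L^2}+\|\br v^3Z^3f_2\|_{L^\infty}\ls(\eta\Gamma)^{1/2},\qquad\nu[F]\ge\nu[G]\ge\nu_-\br v^\gamma.
\end{equation}
The implied constants do not depend on $C_0$, so we can fix $C_0$ with $|\tilde q-q_0|\le C_0\eta$.

\subsection{Estimates of Beams and Source Terms}

\begin{lemma}\label{beamlem}
For suitable $c_1,c_2,C_1$ and small $\beta$, the image of $\mathcal K$ satisfies \eqref{K2} and \eqref{K4}.
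\end{lemma}

\begin{proof}
By \eqref{K4}, $S$ is smaller than any power of $\beta$ for $y\ge y_\beta$. Since $|u_S|=1$, \eqref{clip} gives, locally uniformly in $w$,
\begin{equation}\label{depth}
\int_0^{y_\beta}\nu[\hat S]\,dy=\Lambda-at+o_\beta(1).
\end{equation}
This yields the upper bound in \eqref{K2}. The upper bounds in $\mathcal K$ also give $\int_0^1\nu[\hat F]\,dy\le C$ on the support of $g_B$, which determines $c_1$.

On the support of $g_S$ we have $v_1=\beta(1+o_\beta(1))$ and $\nu[S]=o_\beta(1)$. By \eqref{K2} and \eqref{K3} we have there
\[
\nu_-+\tfrac12c_1\beta^{-\gamma}\one_{y\le1}\le\nu[F]\le C_a\beta^{-\gamma},
\]
with $C_a$ independent of $C_1$. The lower bound determines $c_2$. The upper bound gives $\iint g_S\mathcal A\ge\beta/C_a$. Hence $\mu\le\max\{1,C_a\Lambda\}$, and any larger $C_1$ will do. The bound on $\tilde E$ is immediate.
\end{proof}

\begin{lemma}\label{Plem}
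For large $\lambda$, small $a$ and small $\beta$, the image of $\mathcal K$ satisfies the first bound in \eqref{K3}. In cold variables, the last term of \eqref{Peq} has $Y$ norm $o_\beta(1)$.
\end{lemma}

\begin{proof}
We have $\int\sup_y|\hat G|\,dw\ls\beta^\gamma$, and $\beta^\gamma R^3e^{\lambda(R+1)^2}\to0$. So \eqref{L1} gives the second claim.

For $Q^+(\hat D,\hat D)$, split the majorant in \eqref{K2} into three parts. With the weight $\omega\zeta^3$, the part $\hat g_D\one_{y\le y_\beta}$ has size $C_a(1,y_\beta)$, and the tracer part has size $C(1,a)$. By Lemma \ref{thin} with $\theta=\gamma$, all terms containing one of them contribute $o_\beta(1)+Ca^\gamma$.

The target part has $Y$ norm at most $C'/b$, where $C'$ is independent of $\lambda$ and $A$ once $a$ is small. Its collisions with itself contribute $O(r_a^\gamma)=O(a^2)$. The remaining terms contain $\hat P$, and we apply \eqref{L1} to them. The $Y$ norm of the image is thus at most
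\[
C''b^{-1}\lambda^{-\gamma/2}a^{\gamma/2}+Ca^\gamma+o_\beta(1),
\]
where $C''$ depends only on $\gamma$ and $\nu_-$. Choose $\lambda$ with $C''b^{-1}\lambda^{-\gamma/2}\le\frac12$.
\end{proof}

\begin{lemma}\label{flem}
On $\mathcal K$ we have $\|\tilde f_1\|_X=o_\beta(1)\eta$. Moreover, for $s\in\{0,6\}$ and any $\phi$,
\begin{equation}\label{Bsmall}
\int M^{-1/2}\sup_xZ^s\big|\T_{\nu[F]}\mathcal B(\sqrt M\phi)\big|\,dv\le o_\beta(1)\int\br v^s\sup_{x\le1}|\phi|\,dv.
\end{equation}
\end{lemma}

\begin{proof}
We use the weight $\br v^6M^{-1/2}$, which is $\ls\omega(v/\beta)^{1/2}$. Up to a factor $C_a$, the sizes of $D$, $S$ and $E$ are
\[
(\beta^{-\gamma},\delta),\qquad(\beta^{-\gamma},\beta),\qquad(1,\delta).
\]
The part of $D$ with $|v|>R\beta/2$ has size $o_\beta(1)(\beta^{-\gamma},\delta)$. The part outside any fixed ball around $0$ has size smaller than every power of $\beta$. Put $\theta_1=(7+\gamma)/8$, so that $\beta^{\theta_1-\gamma}=\delta^{7/8}$.

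For \eqref{Bsmall}, apply Lemma \ref{thin} with $\theta=\gamma$ to $S$, to $E$ and to $D\one_{|v|>R\beta/2}$. The resulting factors are $\beta^{\gamma^2}$, $\delta^\gamma$ and $o_\beta(1)$. For the rest of $D$ the relative speed is at least $R\beta/2$, and $\theta=\theta_1$ gives the factor $R^{\gamma-\theta_1}$. This proves \eqref{Bsmall} and controls $\mathcal B(\sqrt Mf)$.

The other contributions to $\|\tilde f_1\|_X$ are as follows.
\begin{itemize}
\item Since $Z^6(x,v')\ls\br v^3Z^3(x,v)\br{v_*}^3Z^3(x,v_*)$, the quadratic gain term gives $O(\eta^2)$ by \eqref{L1}.
\item Since $|\nu[\sqrt Mf]|\ls\eta\br x^{-3}\br v^\gamma$ and $Z\ls\br x\br v$, the term $\nu[\sqrt Mf]f_2$ gives $O(\eta^2)$.
\item By Lemma \ref{thin} with $\theta=\theta_1$, the terms $\mathcal BM$ and $Q^+(D+S,E)$ give $C_a\delta^{7/8}$. The term $Q^+(S,D)$ gives $C_a\beta^{-\gamma(1-\theta_1)+\theta_1-\gamma}=C_a\delta^{(7-\gamma)/8}$. Here we use that $0$, $u_S$ and $u_E$ are distinct.
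\item The terms $Q^+(S,S)$ and $Q^+(E,E)$ give $C_ar_\beta^\gamma\beta^{-2\gamma}\le C_a\beta^2$. The jump gives $C_a\beta^{3-\gamma}$.
\item Since $\nu[V]\le\nu[F]$ and $\int\nu[V]\,dx\le C_a\delta\br v^\gamma$, \eqref{transp} and \eqref{linest} bound the last term of \eqref{f1eq} by
\[
C_a\int\min\Big\{1,\frac{\delta\br v^\gamma}{|v_1|}\Big\}\br v^6\sup_{x\le1}\big(\sqrt M+|f_2|\big)\,dv\le C_a\delta|\log\delta|.
\]
\end{itemize}
Each of these is $o_\beta(1)\delta^{3/4}$, because $(7-\gamma)/8>3/4$.
\end{proof}

\subsection{Existence and Positivity}

\begin{proposition}\label{fix}
For small $a$ and small $\beta$, the map has a fixed point in $\mathcal K$ for every $k$ and $\ell$. At any fixed point, $G\ge0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Invariance.} Only the bounds involving $\Gamma$ and $\Gamma'$ remain. Put $\hat\Gamma=\beta^{3+2\gamma}\Gamma$, and note that $\|\hat F\|_{L^2_w}^2=\beta^{3+2\gamma}\|F\|_{L^2_v}^2$. By \eqref{K3} and \eqref{fbar},
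\[
\|\omega\hat P\|_{L^2_w}^2\le a^{\gamma/2}\hat\Gamma,\qquad\|\br v^6M^{-1/2}P\|_{L^2_v}^2\ls\Gamma,\qquad\|\omega\one_{|w|\le R}\hat G\|_{L^2_w}^2\le o_\beta(1)\hat\Gamma+C_\beta.
\]
The functions $U,S,E$ are bounded independently of $\Gamma$. By \eqref{Linf} and \eqref{transp}, the new $\omega\hat P$ is at most
\[
\big(Ca^{\gamma/2}+o_\beta(1)\big)\hat\Gamma+C_\beta\Gamma^{1/2}.
\]
Equation \eqref{f1eq} has no gain term quadratic in $P$, and its weighted jump is at most $C\beta^\gamma\Gamma+C_\beta$. In the same way,
\[
Z^6|\tilde f_1|\le C(\eta^{1/2}+\beta^\gamma)\Gamma+C_\beta\Gamma^{1/2}.
\]
Both bounds close for large $\Gamma$. The equations then bound $v_1\p_x$ of the image, which fixes $\Gamma'$. The set $\mathcal K$ is nonempty for large $C_1$ and $\Gamma'$: take $q=q_0$, $f_1=P=E=0$, $\hat U=e^{-\nu_-y/w_1}g_B$, and for $S$ a multiple of its majorant.

\emph{Step 2: Continuity.} The set $\mathcal K$ is convex, bounded and, by Fatou's lemma, closed in $\R^4\times(L^2)^5$. So it is compact and metrizable in the weak topology.

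Take a weakly convergent sequence in $\mathcal K$. The corresponding $(f_2,f_\infty)$ converge weakly, by the uniqueness in Proposition \ref{lin}. The bounds on $v_1\p_x$ and the integrable majorants make all velocity averages equicontinuous on $(0,1)$ and $(1,\ell)$. Hence the convergence is weak in $v$ for each $x\neq1$. It follows that the collision frequencies converge pointwise, and that $\mu$ converges.

By \eqref{weak}, the gain terms converge weakly for each $x$. By the last assertion of Lemma \ref{coll}, they converge strongly, so the positive part in \eqref{Peq} converges as well. The formulas along characteristics now show that the map is weakly continuous. The Schauder--Tychonoff theorem gives a fixed point.

\emph{Step 3: Positivity.} The in-flow, the jump and $H_V$ in \eqref{Geq} are nonnegative. Therefore
\[
G_-\le\T_{\nu[F]}\big(2Q^+(M+\sqrt M|f|,G_-)+\mathcal BG_-\big).
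\]
The function $\phi=M^{-1/2}\sup_xG_-$ vanishes outside $\Omega=\{\bar f>\sqrt M\}$. By \eqref{L1} and \eqref{Bsmall},
\[
\int\phi\le C\int_\Omega\br v^{-\gamma}\,\kk*\phi\,dv+o_\beta(1)\int\phi.
\]
By \eqref{fbar}, $\Omega$ meets each fixed ball in measure $O(\eta)$. Since $\kk\in L^1\cap L^2$ and $\gamma>0$, the first term is also $o_\beta(1)\int\phi$. Hence $\phi=0$.
\end{proof}

\section{Flux Estimate}

Throughout this section $F$ is a fixed point, $t$ is given by \eqref{clip}, and $J_\pm=J_\pm(t)$. The cold flux that returns to the screen and the cold flux that reaches the wall are
\[
\Ret=\int_{w_1<0}|w_1|\hat P(y_\beta,w)\,dw,\qquad\Out=\int_{w_1<0}|w_1|\hat P(0,w)\,dw.
\]
We repeatedly use the symmetry $\int\nu[F_1]F_2\,dv=\int\nu[F_2]F_1\,dv$. All fluxes of $\hat V$ at $y=1/\beta$ are $o_\beta(1)$.

\subsection{Screen Estimate}

\begin{lemma}\label{screen}
We have $\hat U(y_\beta)=(1+o_\beta(1))e^{at/w_1}g_0$ and $\int_{w_1>0}w_1\br w^2\hat P(y_\beta)\,dw=o_\beta(1)$. Moreover,
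\begin{align}
\Out&=\int_{w_1<0}e^{-(\Lambda-at)/|w_1|}|w_1|\hat P(y_\beta,w)\,dw+o_\beta(1),\label{out}\\
\mu j&=\iint\nu[\hat S]\hat D\,dy\,dw+o_\beta(1),\label{Sbal}\\
(\mu-1)j&=\Ret-\Out-a\big(t/b+J_++J_-+o(1)\big).\label{balance}
\end{align}
\end{lemma}

\begin{proof}
On $0<y<y_\beta$, the source of $\hat P$ has $Y$ norm at most $C_a$, and $\nu[\hat F-\hat S]\le C_a\br w$. These terms change the fluxes by $O(C_ay_\beta)$. The first two claims and \eqref{out} therefore follow from \eqref{depth}, with large $w$ controlled by \eqref{K3}.

The mass of $\hat S$ is $O(\beta^\gamma)$, and $\nu[F-D]$ is bounded on its support. So the mass balance of $\hat S$ is \eqref{Sbal}. By \eqref{J}, the mass balance of $\hat D$ on $(0,y_\beta)$ is
\[
(j+1)+\Ret=\Out+1+a\big(t/b+J_++J_-+o(1)\big)+\iint\nu[\hat S]\hat D\,dy\,dw.
\]
Together with \eqref{Sbal}, this is \eqref{balance}.
\end{proof}

\subsection{Return Estimate}

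\begin{lemma}\label{yield}
There are $b$, $\Lambda$ and $\kappa\in(0,1)$, depending only on $\nu_\pm$, such that
\begin{align}
\Ret&\le a\big(\kappa^{-1}J_++(1-\kappa)J_-+o(1)\big),\label{up}\\
\Ret-\Out&\ge a\big((1+\kappa)J_+-o(1)\big),\qquad\Out\ge a\big(\kappa J_+-o(1)\big).\label{low}
\end{align}
\end{lemma}

\begin{proof}
Take $b\le\min\{1/16,1/\nu_+\}$. We work in cold variables on $y>y_\beta$ and omit the hats. Write $U=U_B+U_++U_-$ according to the splitting of $g_0$. The bounds in $\mathcal K$ and Lemma \ref{screen} give the following facts.
\begin{itemize}
\item[(a)] For $|w|\le2$ we have $\nu[F-U]\le\nu_+$.
\item[(b)] The densities of $U_\pm$ are at most $Ce^{-y/(Ca)}$. Each of $U_B,U_+,U_-$ has velocity support of diameter $O(a)$, so its collision frequency with itself is $o(1)$.
\item[(c)] For $|w|\le2$ and $|w_1|\ge a^{1/4}$, the attenuation factor $\exp(-|w_1|^{-1}\int\nu[F]\,dy)$ across $(y_\beta,\sqrt a)$ is $1-o(1)$.
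\item[(d)] The density of $U_B$ is decreasing. It equals $b^{-1}+o(1)$ on $(y_\beta,\sqrt a)$, and is at least $b^{-1}e^{-\nu_+}-o(1)$ on $(\sqrt a,b)$. On the latter interval, $\nu[F]\le4/b$ for $|w|\le2$.
\end{itemize}

\emph{Step 1: Upper bound.} Test the equation for $D$ with the collision invariant $|w-be_1|^2$. This function is at least $b^2$ for $w_1<0$. It is $O(r_a^2)$ on the target, at most $2$ on the fast tracers, and $b^2+o(1)$ on the slow tracers. Since $\nu[F-D]\ge\nu_-$, Lemmas \ref{Plem} and \ref{screen} give
\[
b^2\Ret+\nu_-b^2\iint U_-\le a\big(2J_++b^2J_-+o(1)\big).
\]
The mass balance of $U_+$ gives $\iint\nu[U_+]U_-=\iint\nu[U_-]U_+\le a(J_++o(1))$. The mass balance of $U_-$ then gives
\[
aJ_-\le(\nu_++2/b)\iint U_-+a\big(J_++o(1)\big).
\]
Eliminating $\iint U_-$ proves \eqref{up} for all small $\kappa$.

\emph{Step 2: First collisions.} Let $H_1=2Q^+(U_+,U_B+U_-)\one_{y_\beta<y<\sqrt a}$, and denote its total mass by $2N_1$. On this interval the fast tracers have collision frequency at least $b^{-1}-o(1)$ with $U_B+U_-$, and at most $\nu_++o(1)$ with everything else. Their mass balance gives
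\[
N_1\ge a\Big(\frac{J_+}{1+b\nu_+}-o(1)\Big).
\]
All sources in \eqref{Peq} are nonnegative, so
\[
P\ge P_1+P_2,\qquad P_1=\T_{\nu[F]}H_1,\qquad P_2=2\T_{\nu[F]}\big(Q^+(P_1,U_B)\one_{\sqrt a<y<b}\big).
\]
Both $P_1$ and $P_2$ are supported in $|w|\le2$.

Up to $o(1)$, the collision spheres in $H_1$ have diameter in $[1,\sqrt{1+b^2}]$, and their centers have $w_1\in[0,b/2]$ and $w_2=1/2$. By \eqref{unif}, a fraction at least $(1-b)/2-o(1)$ of $H_1$ has $w_1<-a^{1/4}$. A fraction at least $1/8$ has $w_1<-1/4$. By (c), $P_1$ contributes at least $(1-b-o(1))N_1$ to $\Ret$, of which at least $(1/4-o(1))N_1$ has $w_1<-1/4$.

\emph{Step 3: Second collisions.} By \eqref{unif} and the symmetry $\sigma_2\mapsto-\sigma_2$, a fraction at least $1/20$ of $H_1$ has $w_1\in[1/8,1/4]$ and $w_2\ge1/2-o(1)$. For these velocities, (c) and (d) show that the attenuation factor up to $y=b$ is at least $e^{-32}-o(1)$, and that
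\[
\frac1{w_1}\int_{\sqrt a}^b\nu[U_B]\,dy\ge e^{-\nu_+}.
\]
Their collision spheres with $U_B$ have diameter at least $1/2-o(1)$, and centers with $w_1\le5/32+o(1)$. So a fraction at least $1/8-o(1)$ of the products has $w_1<-1/32$. These reach $y_\beta$ with attenuation factor at least $e^{-128}-o(1)$. Hence $P_2$ contributes at least $c_*N_1$ to $\Ret$, where $c_*>0$ depends only on $\nu_+$ and, in particular, not on $b$.

Choose $b$ and then $\Lambda$ such that
\[
\frac{1-b+c_*}{1+b\nu_+}\ge1+\frac{c_*}2,\qquad\big(1-e^{-\Lambda/4}\big)\Big(1+\frac{c_*}2\Big)\ge1+\frac{c_*}4.
\]
The exponential in \eqref{out} is at most $e^{-\Lambda/4}$ for $|w|\le2$, and at least $e^{-4\Lambda}$ for $w_1<-1/4$. This proves \eqref{low} for all small $\kappa$.
\end{proof}

\subsection{Pressure Estimate}

Let $m=\iint\hat D\,dy\,dw$. By \eqref{K2} and \eqref{K3}, $0\le m\le C$.

\begin{lemma}\label{press}
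Suppose $\mu=1$ and $\ell\ge\delta^{-1/3}$. With $\Theta_0=2j\Sigma(0,u_S)+2\Sigma(0,u_E)$,
\begin{align}
\Out&=e^{-m}-\nu_0m+o_\beta(1),\label{outm}\\
\delta^{-1}\big(p(q)-p(q_0)\big)&=\Theta_0+\Theta_1m+\Theta_2e^{-m}+o_\beta(1).\label{pm}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: Collision counts.} By \eqref{K2}--\eqref{K4}, the measures $\delta^{-1}D\,dx\,dv$ and $\delta^{-1}E\,dx\,dv$ concentrate at $(0,0)$ and $(0,u_E)$ as $\beta\to0$. The mass of $\delta^{-1}S$ tends to $0$.

Let $x_\beta=(\beta\delta)^{1/2}$, so that $\beta\ll x_\beta\ll\delta$. On the support of $g_E$,
\[
\frac1{v_1}\int_0^{x_\beta}\nu[D]\,dx=m+o_\beta(1),\qquad\frac1{v_1}\int_0^{x_\beta}\nu[F-D]\,dx+\frac1{v_1}\int_{x_\beta}^1\nu[D]\,dx=o_\beta(1).
\]
Formula \eqref{beams} and the mass balance of $E$ therefore give
\begin{equation}\label{counts}
\delta^{-1}\iint\nu[D]E=1-e^{-m}+o_\beta(1),\qquad\delta^{-1}\iint E=\frac{e^{-m}}{\nu_{q_0}(u_E)}+o_\beta(1).
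\end{equation}
By \eqref{Sbal} and \eqref{counts}, the total mass balance of $\hat D$ reads
\[
j+1=\Out+j+(1-e^{-m})+\nu_0m+o_\beta(1).
\]
This is \eqref{outm}.

\emph{Step 2: Green's identity.} By \eqref{Geq}, away from $x=1$,
\[
v_1\p_xf+Lf=M^{-1/2}\big(Q(\sqrt Mf,\sqrt Mf)+\mathcal BG-\nu[V]G+H_V\big).
\]
Test this with $\Psi$. By \eqref{adj} and \eqref{qeq}, the boundary term at $x=0$ is
\[
-\br{v_1(h-f_\infty),\Psi(0)}=p(q)-p(q_0)+O(\eta^2).
\]
The boundary term at $\ell$ is $O(\eta\ell^{-3})$, the jump gives $o_\beta(1)\delta$, and the quadratic term gives $O(\eta^2)$. Replacing $\mathcal BG$ by $2Q^+(V,G)$ costs $C_a\delta(R\beta)^\gamma$. Replacing $G$ by $M$ then costs $C_a\delta\eta$. In $H_V$, the collisions not involving $D$ give $O(C_a\beta)$. All these errors are $o_\beta(1)\delta$. Hence, by \eqref{weak},
\[
p(q)-p(q_0)=\iint V\Theta_q\,dx\,dv+2\iiint r^\gamma D(x,v)(S+E)(x,v_*)\Sigma_q(x;v,v_*)\,dx\,dv\,dv_*+o_\beta(1)\delta.
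\]
We now use the continuity of $\Theta_q$ and $\Sigma_q$, the Gaussian tails in \eqref{K3}, and the counts \eqref{Sbal} and \eqref{counts}. The right side divided by $\delta$ equals
\[
m\Theta(0)+e^{-m}\frac{\Theta(u_E)}{\nu_{q_0}(u_E)}+2j\Sigma(0,u_S)+2(1-e^{-m})\Sigma(0,u_E)+o_\beta(1).
\]
This is \eqref{pm}.
\end{proof}

\subsection{Synthesis}

\begin{proposition}\label{synth}
For large $A$, small $a$ and small $\beta$, every fixed point has $\mu=1$. If $\Out_k$ is the value of $\Out$ at a fixed point with index $k$, then $\Out_{k+1}\ge\Out_k+a$.
\end{proposition}

\begin{proof}
Put $\Delta=(\mu-1)j/a$. Inserting \eqref{up} and \eqref{low} into \eqref{balance} gives
\begin{equation}\label{Delta}
\kappa J_+-J_--t/b-o(1)\le\Delta\le\kappa^{-1}J_+-\kappa J_-+o(1).
\end{equation}
At an integer $t=i$, the $i$-th term of $J:=J_++J_-$ equals $e^{Ai^2/2}$. Every other term is smaller by a factor of at least $e^{A/2}$. So for large $A$ we have $\Delta>0$ if $t$ is odd, and $\Delta<0$ if $t$ is even.

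Suppose $\mu<1$. By the definition of $\mu$, the mass in \eqref{clip} is then maximal. So $t=2k-1$ and $\Delta>0$, a contradiction. Likewise, $\mu>1$ forces $t=2k$ and $\Delta<0$, again a contradiction. Hence $\mu=1$.

Now $\Delta=0$, and \eqref{Delta} gives $J\le2\kappa^{-2}J_++o(1)$. Since $J\ge1$, estimates \eqref{out}, \eqref{up} and \eqref{low} yield
\[
\tfrac14\kappa^3aJ(t)\le\Out\le2\kappa^{-1}aJ(t).
\]
The values of $t$ for consecutive indices differ by at least $1$, and $J(t+1)\ge e^AJ(t)$. The second claim follows once $\frac14\kappa^3e^A\ge2\kappa^{-1}+1$.
\end{proof}

\section{Proof of Main Theorem}

Fix $b,\Lambda$ by Lemma \ref{yield}, $\lambda$ by Lemma \ref{Plem} and $A$ by Proposition \ref{synth}. Then fix $a$ small enough for all the preceding statements. From now on constants may depend on $a$. Let $\beta=\delta^{1/(1-\gamma)}$ be small, and let $g$ be given by \eqref{datum}.

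For each $\ell\ge\delta^{-1/3}$, Propositions \ref{fix} and \ref{synth} give $n=2N-1$ solutions of \eqref{layer}, all with the datum $g$. By \eqref{K1}--\eqref{fbar}, each satisfies, uniformly in $\ell$,
\begin{equation}\label{final}
|F-M_q|\le C_\delta\br x^{-3}M_q^{1/2},\qquad\int\br v^2|F(\ell)-M_q|\,dv\le C\delta^{3/4}\ell^{-3}.
\end{equation}

By Proposition \ref{synth} and \eqref{outm}, the masses $m_1,\dots,m_n\in[0,C]$ differ pairwise by at least $a/(2+2\nu_0)$. By Lemma \ref{nondeg}, the derivative of $\Xi(m)=\Theta_1m+\Theta_2e^{-m}$ has at most one zero, so $\Xi$ takes no value three times. By compactness, there is $c>0$, independent of $\beta$ and $\ell$, such that any three of the numbers $\Xi(m_k)$ span an interval of length at least $2c$.

By \eqref{pm}, for small $\beta$ any three of the $n$ pressures span an interval of length at least $c\delta$, and all lie within $C\delta$ of $p(q_0)$. Arrange the pressures in increasing order and keep those in odd positions. This leaves $N$ solutions satisfying \eqref{gap}.

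Take $\ell=1/\e$ and reflect these solutions. The normal stress $\int v_1^2F\,dv$ is constant in $x$, so \eqref{final} gives \eqref{rate}. This proves (ii).

Finally, fix $\delta$ and let $\ell\to\infty$. Along a subsequence the $N$ states $q$ converge. By \eqref{final} and the equation, the $N$ solutions converge weakly in $v$ for each $x$, as in Step 2 of Proposition \ref{fix}. The same argument passes to the limit in the equation and in the boundary condition. Nonnegativity, the first bound in \eqref{final} and \eqref{gap} are preserved. This proves (i). \qed

\end{document}
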